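\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title{A short proof of the asymptotics of nondegenerate and degenerate neck singularities of mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Zhou Gang described the singularities of mean curvature flow modelled on $\R\times\Sp^3$. Such a singularity is either nondegenerate, or has an expansion over a curved cylinder. If the flow is of Type I, the leading Hermite mode of that expansion is even and positive whenever it exists, and the singularity is then isolated and has a mean convex neighborhood. We give a short proof of these results. One barrier argument carries an estimate from a bounded piece of the neck to all the large regions in the theorems. The rest is an ordinary differential equation and a count of degrees. Two coefficient bounds in the original statements need a correction term, and we compute both.

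\tableofcontents

\section{Introduction}
Let $M_t$, $0\le t<T$, be smooth properly embedded hypersurfaces in $\R^5=\R\times\R^4$ that move by mean curvature flow (MCF),
\[
\partial_tX=\vec H(X).
\]
We assume that $M_0$ has finite entropy, so that the area ratios of $M_t$ are uniformly bounded. Suppose that a tangent flow at $(0,T)$ is a cylinder $\R\times\Sp^3$ of multiplicity one. By Colding and Minicozzi \cite{CM}, after a rotation,
\begin{equation}\label{eq:conv}
\Sigma_\tau:=e^{\tau/2}M_t\longrightarrow\R\times\Sp^3_{\sqrt6}\qquad\text{as }\tau:=-\ln(T-t)\to\infty,
\end{equation}
smoothly on compact sets and with multiplicity one. These are our standing assumptions. Our aim is a simple proof of the two main theorems of Zhou Gang \cite{G}, which describe the flow near such a point.

Write a piece of $\Sigma_\tau$ as $\{(y,v\omega):\omega\in\Sp^3\}$, where $y=e^{\tau/2}z$ and $z$ is the axial coordinate of $M_t$. To first order $\xi=v^2-6$ solves $\xi_\tau+L\xi=0$, where
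\[
L=-\partial_y^2+\tfrac12y\partial_y-\tfrac16\Delta_{\Sp^3}-1 .
\]
Let $H_n$ be the monic Hermite polynomials, so that $H_2=y^2-2$ and $H_n'=nH_{n-1}$. Let $f_{k,l}$ be an orthogonal basis of the spherical harmonics of degree $k$, with $f_{0,1}=1$ and $f_{1,l}=\omega_l$. The products $H_nf_{k,l}$ form an eigenbasis of $L$, with eigenvalues
\[
\lambda_{n,k}=\frac{n-2}{2}+\frac{k(k+2)}{6}.
\]
The kernel of $L$ is spanned by $H_2$ and the rotations $y\omega_l$. Either $H_2$ dominates $\xi$, which is the nondegenerate case, or $\xi$ decays exponentially on bounded sets, which is the degenerate case.

In the degenerate case the \emph{free modes} $e^{-\lambda_{n,k}\tau}H_nf_{k,l}$ appear. At a fixed $z\neq0$ such a mode has size $e^{-(\lambda_{n,k}-n/2)\tau}$, so it grows only if $k\le1$. The modes with $k=1$ are removed by bending the axis of the cylinder. The first mode with $k=0$ then decides the shape of the neck. This scheme is due to Gang.

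Our main tool is Proposition \ref{prop:ext}. It says that if $v^2$ is close to an approximate solution $W$ on a \emph{fixed bounded} interval of $y$, then it is close to $W$ on a large interval. The reason is that the drift $\frac12y\partial_y$ points outward, so a power of $|y|$ is a barrier. Derivatives need no separate treatment, since pseudolocality bounds all of them and interpolation makes them small. We use the proposition with $W=6$ to justify the spectral analysis, and with the expected profiles to obtain the geometric conclusions. We never need the explicit equation over a bent axis.

We now compare this with earlier work. The proof in \cite{G} controls the remainder at order $m$ by $2m+3$ weighted norms, a splitting into angular frequencies, and propagator estimates derived from path integrals. For the nondegenerate case it refers to two earlier papers. Sun and Xue \cite{SX} proved the dichotomy for all cylinders, together with isolatedness and mean convexity in the nondegenerate case. They start from the {\L}ojasiewicz inequality of \cite{CM} and reach $|y|\le K\sqrt\tau$ in several stages, using the smoothing of the Ornstein--Uhlenbeck semigroup. Sun, Wang and Xue \cite{SWX} refined the degenerate asymptotics by means of an $L^2$ nonconcentration estimate. The PDE--ODI principle of Bamler and Lai \cite{BL} gives Gaussian expansions of any order from pseudolocality, and is the closest predecessor of our spectral step. Fang, Han and Wang \cite{FHW} recently obtained the finite order alternative for mean convex flows by a holomorphic extension along the axis. They also settled the case of infinite order for those flows. That case is left as a conjecture in \cite{G} and is not treated here. Mean convexity near any neck also follows from the classification of ancient flows \cite{CHHW,CH}. We use none of these results. Besides standard parabolic theory, we only quote pseudolocality \cite{INS} and the interior estimates of \cite{EH}.

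Several of our ingredients have a history. The analysis of Hermite modes goes back to Filippas and Kohn \cite{FK} and to Herrero and Vel\'azquez \cite{HV}. Barriers in the intermediate region are used in the construction of neckpinches by Angenent and Vel\'azquez \cite{AV}. That a graphical region expands under the rescaled flow is exploited in \cite{CM,SX,BL}. Rotations are removed by a moving frame as in \cite{BC,BL}, and our slowly varying majorant is modelled on Tao's frequency envelopes \cite{T}. Isolatedness is deduced from a neck of large rescaled radius as in \cite{G,SX}. What we add is a single extension statement that serves in all cases, and the count of weights that supplies its approximate solutions.

The theorems are stated in Section \ref{sec:main} and the tools in Section \ref{sec:tools}. Sections \ref{sec:one} and \ref{sec:two} prove the theorems, and Section \ref{sec:ext} proves Proposition \ref{prop:ext}. Two routine lemmas are proved in the appendices.

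We use the following conventions. Estimates are asserted for large $\tau$. We write $f\lesssim h$ if $f\le Ch$, where $C$ may depend on the flow but not on $(y,\omega,\tau)$. The symbol $\nabla$ is the covariant derivative on $\Sp^3$, and tensors on $\Sp^3$ are regarded as tensors on $\R^4$. Finally,
\[
\jy=(1+y^2)^{1/2},\qquad \|\phi\|_\G^2=\int_{\R\times\Sp^3}|\phi|^2e^{-y^2/4},\qquad
[v]_K=\sum_{1\le i+j\le K}v^{j-1}|\partial_y^j\nabla^iv| .
\]
The last quantity is scale invariant: it equals $[u]_K$, computed in the variable $z$, for $u=\sqrt{T-t}\,v$.

\section{Main Theorem}\label{sec:main}
An \emph{axis} of degree less than $m$ is a function
\[
Q(y,\tau)=\sum_{n=2}^{m-1}e^{-\frac{n-1}{2}\tau}H_n(y)\,a_n,\qquad a_n\in\R^4 .
\]
Its unrescaled form $\Pi(z,t)=\sqrt{T-t}\,Q$ is a combination of the terms $z^{n-2j}(T-t)^j$ with $2\le n<m$. It solves $\Pi_t=\Pi_{zz}$, and $\Pi=\Pi_z=0$ at $(0,T)$. As in \cite{G}, we parametrize $\Sigma_\tau$ and $M_t$ respectively by
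\begin{equation}\label{eq:param}
\Psi_{Q,v}=\begin{bmatrix}y\\ Q\end{bmatrix}+v\begin{bmatrix}-Q_y\cdot\omega\\ \omega\end{bmatrix},
\qquad
\Phi_{\Pi,u}=\begin{bmatrix}z\\ \Pi\end{bmatrix}+u\begin{bmatrix}-\Pi_z\cdot\omega\\ \omega\end{bmatrix}.
\end{equation}

Two conclusions occur in both theorems, so we name them. The singularity is an \emph{isolated neck along $Q$} if the following holds for some $\varepsilon>0$. The function $u$ is defined for $|z|\le\varepsilon$ and $0\le T-t\le\varepsilon$. It is smooth and positive for $(z,t)\ne(0,T)$, and
\[
u\to0\quad\text{and}\quad[u]_K\to0\qquad\text{as }(z,t)\to(0,T),\ \text{for every }K .
\]
Moreover, for $t$ near $T$, the part of $M_t$ in a fixed ball about the origin is covered by $\Phi_{\Pi,u}$ and is strictly mean convex.

The flow has an \emph{expansion of order $m$ along $Q$} if $Q$ has degree less than $m$, the parametrization $\Psi_{Q,v}$ is valid for $|y|\le\tau$, and there
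\begin{equation}\label{eq:exp}
v^2=6+\sum_{n<m}\sum_{k,l}\alpha_{n,k,l}(\tau)H_nf_{k,l}
+d_me^{-\frac{m-2}{2}\tau}H_m\Big(1+\tfrac29e^{-\tau/3}g(\omega)\Big)+\eta .
\end{equation}
Here the sum is finite, $d_m\in\R$, and $g=\lim_{\tau\to\infty}e^{\tau/3}(v^2-6)$ is a spherical harmonic of degree two, possibly zero. For some constants $d_{n,k,l}$ the coefficients satisfy
\begin{equation}\label{eq:coef}
|\alpha_{0,k,l}|\lesssim e^{-\frac13\tau},\qquad|\alpha_{1,k,l}|\lesssim e^{-\frac56\tau},\qquad
|\alpha_{n,k,l}-d_{n,k,l}e^{-\frac n2\tau}|\lesssim e^{-(\frac n2+\frac13)\tau}\quad(n\ge2).
\end{equation}
For all $i,j$ and all $\delta>0$ the remainder satisfies
\begin{equation}\label{eq:rem}
\|1_{|y|\le\tau}\,\partial_y^j\nabla^i\eta\|_\G\lesssim e^{-\frac{m-1-\delta}{2}\tau},\qquad
\sup_{|y|\le\tau}|\partial_y^j\nabla^i\eta|\lesssim e^{-\tau/30}.
\end{equation}

\begin{theorem}\label{thm:one}
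Exactly one of the following holds.
\begin{itemize}
\item[(1)] The parametrization $\Psi_{0,v}$ is valid for $|y|\le\frac12\tau^{2/3}$, and there
\begin{equation}\label{eq:nd1}
v^2=6+b(\tau)H_2+\eta,\qquad b(\tau):=\frac{3}{\tau-2\ln\tau},\qquad|\eta|\lesssim\tau^{-2}\jy^{5/2}.
\end{equation}
In particular the $\G$-norm of $\eta$ on this region is $O(\tau^{-2})$. In the same region
\begin{equation}\label{eq:nd2}
\big|v-\sqrt{6+3\tau^{-1}y^2}\big|+[v]_2\le\tau^{-3/10}.
\end{equation}
The singularity is an isolated neck along $Q=0$.
\item[(2)] The flow has an expansion of order $3$ along some axis $Q=e^{-\tau/2}H_2\,a_2$.
\end{itemize}
\end{theorem}

The second theorem is the inductive step in the degenerate case. Its hypothesis follows from an expansion of order $m$, and also from the inductive hypothesis of \cite[Theorem 2.2]{G}.

\begin{theorem}\label{thm:two}
Let $m\ge3$, and let $Q$ be an axis of degree less than $m$. Suppose that the function $v$ in $\Psi_{Q,v}$ satisfies
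\begin{equation}\label{eq:hyp}
v^2=6+\sum_{n<m}\sum_{k,l}\alpha_{n,k,l}H_nf_{k,l}+d_me^{-\frac{m-2}{2}\tau}H_m+o(e^{-\frac{m-2}{2}\tau})
\quad\text{in }L^2([-1,1]\times\Sp^3),
\end{equation}
where the sum is finite and \eqref{eq:coef} holds.
\begin{itemize}
\item[(A)] Suppose that the flow is of Type I, that is, its second fundamental form satisfies $|A|\le C(T-t)^{-1/2}$. Then $d_m=0$ if $m$ is odd, and $d_m\ge0$ if $m$ is even.
\item[(B)] Suppose that $d_m=0$, or that $m$ is even and $d_m>0$. Then for some $c>0$ the parametrization $\Psi_{Q,v}$ is valid for $|y|\le e^{(\frac{m-2}{2m}+c)\tau}$, and there
\[
\Big|v-\sqrt{6+d_me^{-\frac{m-2}{2}\tau}H_m}\Big|+[v]_2\le e^{-c\tau}.
\]
\item[(C)] If $m$ is even and $d_m>0$, the singularity is an isolated neck along $Q$.
\item[(D)] If $d_m=0$, the flow has an expansion of order $m+1$ along $Q+e^{-\frac{m-1}{2}\tau}H_m\,a_m$ for some $a_m\in\R^4$.
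\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{G}, with larger regions, smaller pointwise errors, and the Type I condition used only in (A). The statements there list some further coefficients. They impose no orthogonality on the remainder, so we may take those coefficients to be zero. Two bounds printed there have to be amended.

First, the coefficient of $H_2$ in case (1) is given as $3\tau^{-1}+O(\tau^{-2})$. By \eqref{eq:nd1} it is $3\tau^{-1}+6\tau^{-2}\ln\tau+O(\tau^{-2})$ at every nondegenerate neck.

Second, in an expansion of order $m$ the coefficients of $H_mf_{k,l}$ with $k\ge1$ are given as $O(\tau e^{-(m-1)\tau/2})$. By \eqref{eq:exp} this is right for $k\ne2$, and for $k=2$ it is right if and only if $d_mg=0$. The extra term is forced by the quadratic interaction of two free modes. We know of no reason for $d_mg$ to vanish, although we do not construct a flow with $d_mg\ne0$. The term has no effect on (A)--(C) or on the induction.
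\end{remark}

\section{Reformulation of the problem}\label{sec:tools}
\subsection{The governing equation}
A \emph{frame} is a family of maps of $\R\times\R^4$ of one of two kinds:
\[
\text{bent: }\ \Phi_t(z,x)=(z-\Pi_z\cdot x,\ \Pi+x),\qquad\quad\text{rotating: }\ \Phi_t(z,x)=S(\tau)(z,x).
\]
In the first, $\Pi$ comes from an axis $Q$, which may be zero. In the second, $S(\tau)\in SO(5)$ is smooth and tends to the identity. We then put $\Omega=S^{-1}S_\tau$ and define $a(\tau)\in\R^4$ by $\Omega(1,0)=(0,a)$.

The \emph{graph} of $w(y,\omega,\tau)>0$ consists of the points $\Phi_t(z,u\omega)$ with $u^2=(T-t)w$. In a bent frame this is \eqref{eq:param} with $w=v^2$. By \eqref{eq:conv}, in any frame and on any bounded interval of $y$, the flow is eventually the graph of a function $w$, and $w\to6$ with all spatial derivatives. Define the scale invariant quantities
\[
J=(J_1,\dots,J_5)=\Big(\frac{w_y}{\sqrt w},\ \frac{\nabla w}{w},\ w_{yy},\ \frac{\nabla w_y}{\sqrt w},\ \frac{\nabla^2w}{w}\Big),
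\qquad
P=\begin{cases}(Q_y,\sqrt w\,Q_{yy},wQ_{yyy})&\text{(bent)},\\ (\sqrt w\,y\,\Omega,\ w\,\Omega)&\text{(rotating)}.\end{cases}
\]
When they are small, $|J|$ and $[\sqrt w]_2$ are comparable.

\begin{lemma}\label{lem:eq}
Where $P$ and $J$ are small, a graph moves by MCF if and only if
\begin{equation}\label{eq:E}
E(w):=w_\tau+\tfrac12yw_y-w-F(\omega,P,J)=0 .
\end{equation}
For each kind of frame, $F$ is a fixed rational function whose denominator equals $1$ at $P=J=0$, and
\begin{equation}\label{eq:F0}
F(\omega,0,J)=-6+J_3+\operatorname{tr}J_5-\frac{(2+J_3)J_1^2+4|J_2|^2+2J_1J_2\cdot J_4+J_5(J_2,J_2)}{4+J_1^2+|J_2|^2}.
\end{equation}
In a bent frame $F(\omega,P,0)=-6+O(|P|^2)$. In a rotating frame
\[
F(\omega,P,J)=F(\omega,0,J)-2\sqrt w\,y\,a\cdot\omega+O(|P||J|).
\]
\end{lemma}
The lemma is proved in Appendix \ref{app:eq}. We draw two consequences. First, in a bent frame $\xi=w-6$ solves
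\begin{equation}\label{eq:xi}
\xi_\tau+L\xi=\cN(\xi).
\end{equation}
Here $\cN$ is an analytic function of $Q_y,Q_{yy},Q_{yyy}$ and the spatial $2$-jet of $\xi$. Its Taylor series begins in degree two and has coefficients that are polynomials in $\omega$. For $Q=0$ we call it $\cN_0$. By \eqref{eq:F0},
\begin{align}
\cN_0(\xi)&=-\tfrac1{36}\xi\Delta_{\Sp^3}\xi-\tfrac1{12}\xi_y^2-\tfrac1{36}|\nabla\xi|^2+\text{terms of degree at least }3,\label{eq:quad}\\
\cN_0(\xi)&=-\frac{(2+\xi_{yy})\,\xi_y^2}{24+4\xi+\xi_y^2}\qquad\text{if }\xi\text{ is independent of }\omega.\label{eq:sym}
\end{align}

Second, suppose that all the functions $(1-s)W+sw$, $0\le s\le1$, are at least $1$ and have $|P|+|J|\le\delta$, with $\delta$ small. Integrating the derivative of $E$ in $s$ gives $E(w)-E(W)=\cP(w-W)$ for a linear parabolic operator
\begin{equation}\label{eq:lin}
\begin{gathered}
\cP=\partial_\tau+\tfrac12y\partial_y-1-c_2\partial_y^2-c_1\partial_y-c_0-(\text{terms containing }\nabla),\\
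|c_2-1|+|c_1|+|c_0|\le C\delta,
\end{gathered}
\end{equation}
where $C$ is universal. Indeed, the linear part of $F(\omega,0,J)$ is $J_3+\operatorname{tr}J_5$, and $w\partial_w$ multiplies each entry of $P$ and $J$ by a constant.

\subsection{The extension principle}
\begin{proposition}\label{prop:ext}
Let $p,N,\gamma>0$ satisfy $2+2\gamma N<p<N$. There is $y_0=y_0(p,N,\gamma)\ge1$ with the following property. Fix a frame and a locally Lipschitz function $R(\tau)\to\infty$ with $R'\le\gamma R$. Let $W\ge2$ be a smooth function on $\{|y|\le2R\}\times\Sp^3$ such that
\begin{itemize}
\item[(i)] $W\to6$ on bounded sets, and $\sup_{y,\omega}[\sqrt W]_K\to0$ for every $K$;
\item[(ii)] $|E(W)|\lesssim R^{-N}\jy^p$;
\item[(iii)] $|w-W|\lesssim R^{-N}$ for $|y|\le y_0$.
\end{itemize}
If the frame is rotating, assume also that $W=6$ and $|\Omega|\lesssim R^{-N}$. Then the following hold.
\begin{itemize}
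\item[(a)] For large $\tau$ the graph $w$ extends to $|y|\le2R$. For $|y|\le R/2$, all $i,j$ and all $\theta\in(0,1)$,
\[
|w-W|\lesssim R^{-N}\jy^p,\qquad W^{\frac j2-1}|\partial_y^j\nabla^i(w-W)|\lesssim\big(R^{-N}\jy^p\big)^\theta .
\]
\item[(b)] As $\tau\to\infty$, the hypersurfaces $((T-t)W)^{-1/2}\big(M_t-\Phi_t(z,0)\big)$ converge smoothly on compact sets to $\R\times\Sp^3$, uniformly in the base point $(y,\omega)$ with $|y|\le2R$.
\item[(c)] If the frame is bent and $\min_{|y|=R}W\to\infty$, the singularity is an isolated neck along $Q$.
\end{itemize}
\end{proposition}
The proof is in Section \ref{sec:ext} and does not use Sections \ref{sec:one} and \ref{sec:two}. It relies on the following standard fact, proved in Appendix \ref{app:neck}. Convergence of hypersurfaces always means convergence on compact sets with multiplicity one.

\begin{lemma}\label{lem:neck}
Let $M^j_t$, $0\le t\le T_j$, be smooth properly embedded flows in $\R^5$ with uniformly bounded area ratios. Suppose that $M_0^j\to\R\times\Sp^3_r$ in $C^1$ and that $T_j\to T_\infty\in(0,r^2/6)$. Then $M^j_{T_j}\to\R\times\Sp^3_{\sqrt{r^2-6T_\infty}}$ smoothly.
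\end{lemma}

\subsection{Gaussian estimates}
\begin{lemma}\label{lem:duh}
Suppose that $\|\phi(\tau)\|_\G\to0$ and $\|\phi_\tau+L\phi\|_\G\le h(\tau)$, where $h>0$.
\begin{itemize}
\item[(a)] If $|h'|\le h/4$, the part of $\phi$ orthogonal to $\ker L$ has norm $O(h)$.
\item[(b)] If $h=Ce^{-\mu\tau}$ and $\mu>0$ is not an eigenvalue, then $\phi$ is a combination of free modes with $0<\lambda_{n,k}<\mu$, plus an error of norm $O(h)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), apply Duhamel's formula forward in time on the positive spectral subspace, and from $\tau=\infty$ on the negative one. Nonzero eigenvalues have modulus at least $1/3>1/4$, so all terms are $O(h)$. For (b), split the spectrum at $\mu$ instead. On the finitely many eigenspaces below $\mu$, the function $\phi$ differs from the integral taken from $\infty$ by free modes. Those with $\lambda_{n,k}\le0$ are absent because $\phi\to0$.
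\end{proof}

In Section \ref{sec:one} we have a function $\epsilon(\tau)\to0$ with $|\epsilon'|\le\epsilon$, and we work in $|y|\le2\ln(1/\epsilon)$. The functions that occur, and each of their spatial derivatives, are bounded by polynomials in $|y|$ uniformly in $\tau$. Before taking norms or projections we multiply by $\chi(y/\ln(1/\epsilon))$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. We do not display this cutoff. Every error that it causes is supported in $|y|\ge\ln(1/\epsilon)$, so its $\G$-norm is smaller than any power of $\epsilon$.

We write $\phi=O^*(\epsilon^s)$ if $\|\phi\|_\G\lesssim\epsilon^{s'}$ for every $s'<s$. Such a bound passes to all spatial derivatives of $\phi$, and hence also holds pointwise on bounded sets. Indeed, the Gaussian Sobolev norm of order $K$ is equivalent to $\|(L+2)^{K/2}\phi\|_\G$. By H\"older's inequality in the eigenbasis, this is at most
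\[
\|\phi\|_\G^{1-K/K'}\,\|(L+2)^{K'/2}\phi\|_\G^{K/K'},
\]
where the last factor is bounded and $K'$ is as large as we wish.

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}
\subsection{The dichotomy on bounded sets}
\begin{proposition}\label{prop:dich}
Let $Q=0$. Then either $w=6+b(\tau)H_2+O(\tau^{-2})$ on every bounded set, or $w=6+O(e^{-\tau/20})$ on every bounded set.
\end{proposition}
\begin{proof}
\emph{Step 1: a rotating frame.} For $\beta\in\R^4$ let $\Omega_\beta(y,x)=(-\beta\cdot x,y\beta)$. Define
\[
\pi(\phi)=\int_{[-1,1]\times\Sp^3}\phi\,y\,\omega\ \in\R^4 ,
\]
so that $\pi(y\,\beta\cdot\omega)$ is a fixed positive multiple of $\beta$. After the rotation $\exp\Omega_\beta$ of the coordinates, the limit cylinder is the graph of $6-2\sqrt6\,y\,\beta\cdot\omega+O(|\beta|^2)$. The implicit function theorem therefore gives a smooth $\beta(\tau)\to0$ such that $\xi=w-6$ satisfies $\pi(\xi)=0$ in the frame $S=\exp\Omega_\beta$. Since $\Omega=\Omega_{\beta'}+O(|\beta||\beta'|)$, we have $|\Omega|\lesssim|a|$. Lemma \ref{lem:eq} gives
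\begin{equation}\label{eq:rot}
\xi_\tau+L\xi=\cN_0(\xi)-2\sqrt6\,y\,a\cdot\omega+O\big(|a|\jy(|\xi|+|J|)\big).
\end{equation}
(In a rotating frame $F$ is affine in $P$, so $P$ need not be small here.) Applying $\pi$, we find $|a|\lesssim\|\xi\|_{C^2(|y|\le1)}$.

Take $(p,N,\gamma)=(3,4,\frac1{10})$ and the corresponding $y_0$. For a large fixed $\tau_0$ put
\[
n(\tau)=\|\xi(\tau)\|_{C^2(|y|\le y_0)},\qquad
\epsilon(\tau)=\sup_{s\ge\tau_0}e^{-|s-\tau|/20}\big(n(s)+e^{-s}\big).
\]
Then $n\le\epsilon$, $\epsilon\to0$ and $|\epsilon'|\le\epsilon/20$. Since $E(6)=2\sqrt6\,y\,a\cdot\omega$, Proposition \ref{prop:ext} applies with $W=6$ and $R=\epsilon^{-1/4}$. Thus $|\xi|\lesssim\epsilon\jy^3$. On $|y|\le2\ln(1/\epsilon)$, the function $\xi$ and all its derivatives are $O(\epsilon^\theta)$ for every $\theta<1$. Multiplication by any of them turns $O^*(\epsilon^s)$ into $O^*(\epsilon^{s+1})$. Lemma \ref{lem:duh}(a) is available for $h=C\epsilon^s$ with $0<s\le5$.

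\emph{Step 2: the nonsymmetric part.} Let $\bar\xi$ be the average of $\xi$ over $\Sp^3$, and let $\zeta=\xi-\bar\xi$. Suppose that $\zeta$ and $a$ are $O^*(\epsilon^j)$, where $j\le3$. This is true for $j=1$. Since $\cN_0(\bar\xi)$ is independent of $\omega$, and $\cN_0(\xi)-\cN_0(\bar\xi)=O^*(\epsilon^{j+1})$, equation \eqref{eq:rot} gives
\[
\zeta_\tau+L\zeta=-2\sqrt6\,y\,a\cdot\omega+O^*(\epsilon^{j+1}).
\]
The first term on the right lies in $\ker L$. So by Lemma \ref{lem:duh}(a), $\zeta$ is a combination of the $y\omega_l$ plus $O^*(\epsilon^{j+1})$. As $\pi(\zeta)=0$, it follows that $\zeta=O^*(\epsilon^{j+1})$. Applying $\pi$ to the last equation then gives $a=O^*(\epsilon^{j+1})$. After three rounds, $\zeta$ and $a$ are $O^*(\epsilon^4)$.

\emph{Step 3: the symmetric part.} Now $\bar\xi_\tau+L\bar\xi=\cN_0(\bar\xi)+O^*(\epsilon^5)$. Let $\alpha_0$ and $\alpha_2$ be the coefficients of $1$ and $H_2$ in $\bar\xi$. Both are $O(\epsilon)$. Lemma \ref{lem:duh}(a) gives $\bar\xi=\alpha_2H_2+O^*(\epsilon^2)$, so by \eqref{eq:sym} we have $\cN_0(\bar\xi)=-\frac13\alpha_2^2y^2+O^*(\epsilon^3)$. Since $y^2=H_2+2$, the same lemma now gives
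\begin{equation}\label{eq:barxi}
\xi=\alpha_0+\alpha_2H_2+O^*(\epsilon^3),\qquad\alpha_0=O(\epsilon^2).
\end{equation}
Using \eqref{eq:sym} once more,
\[
\cN_0(\bar\xi)=-\tfrac13\alpha_2^2y^2\big(1+\alpha_2-\tfrac16\alpha_2H_2\big)+O^*(\epsilon^4).
\]
Because $y^2H_2=H_4+10H_2+8$, projection onto $H_2$ yields
\begin{equation}\label{eq:ode}
\alpha_2'=-\tfrac13\alpha_2^2+\tfrac29\alpha_2^3+O^*(\epsilon^4).
\end{equation}

\emph{Step 4: the two cases.} By \eqref{eq:barxi} and \eqref{eq:ode}, $n\lesssim|\alpha_2|+\epsilon^2$ and $|\alpha_2'|\lesssim\epsilon^2$. Hence for $s,\tau\ge\tau_1$,
\[
n(s)\lesssim|\alpha_2(\tau)|+\epsilon(s)^2+\Big|\int_\tau^s\epsilon^2\Big|
\lesssim|\alpha_2(\tau)|+\Big(\sup_{[\tau_1,\infty)}\epsilon\Big)\,\epsilon(\tau)\,e^{|s-\tau|/20},
\]
with constants independent of $\tau_1$. Insert this in the definition of $\epsilon$, and fix $\tau_1$ so large that the last term is absorbed. The times $s\le\tau_1$ and the term $e^{-s}$ contribute $O(e^{-\tau/20})$. We obtain
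\[
\epsilon\lesssim|\alpha_2|+e^{-\tau/20}.
\]
If $|\alpha_2|\le e^{-\tau/20}$ for all large $\tau$, then $\epsilon\lesssim e^{-\tau/20}$.

Otherwise $|\alpha_2|>e^{-\tau/20}$ at arbitrarily late times. At such times $\epsilon\lesssim|\alpha_2|$, so $|\alpha_2'|\lesssim\alpha_2^2$ and $e^{\tau/20}|\alpha_2|$ is increasing. The inequality therefore persists, and \eqref{eq:ode} becomes
\[
(1/\alpha_2)'=\tfrac13-\tfrac29\alpha_2+O(|\alpha_2|^{3/2}).
\]
This gives first $\alpha_2\sim3/\tau$, then $1/\alpha_2=\tau/3+O(\ln\tau)$, and then $1/\alpha_2=\frac13\tau-\frac23\ln\tau+O(1)$. So $\alpha_2=b+O(\tau^{-2})$ and $\epsilon\lesssim\tau^{-1}$.

By \eqref{eq:barxi}, the proposition holds in the rotating frame. Finally $|S-I|\lesssim\int_\tau^\infty\epsilon^3$, which is $O(e^{-\tau/20})$ or $O(\tau^{-2})$ respectively. So it also holds in the frame $Q=0$.
\end{proof}

\subsection{The nondegenerate case}
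Assume the first alternative of Proposition \ref{prop:dich}. Take
\[
Q=0,\qquad W=6+bH_2,\qquad R=\tau^{2/3},\qquad(p,N,\gamma)=(\tfrac52,3,\tfrac1{20}).
\]
Then $R^{-N}=\tau^{-2}$ and $[\sqrt W]_K\lesssim\tau^{-1/2}$. By \eqref{eq:sym}, $E(W)=b'H_2-\cN_0(bH_2)=O(\tau^{-2}\jy^2)$. Also $W\to\infty$ at $|y|=R$. So Proposition \ref{prop:ext} gives \eqref{eq:nd1} and shows that the singularity is an isolated neck. For $|y|\le R/2$ we have
\[
\tau^{-2}\jy^{5/2}\lesssim\tau^{-1/3},\qquad|bH_2-3\tau^{-1}y^2|\lesssim\tau^{-2/3}\ln\tau,\qquad[v]_2\lesssim\tau^{-1/2}+\tau^{-\theta/3}.
\]
Taking $\theta>9/10$ gives \eqref{eq:nd2}. This is case (1).

\subsection{The degenerate case}\label{sub:deg}
Assume the second alternative of Proposition \ref{prop:dich}, and let $Q$ be any axis. On bounded sets $Q$ and $Q_y$ are $O(e^{-\tau/2})$, so $w=6+O(e^{-\tau/20})$ there in the bent frame too. We apply Proposition \ref{prop:ext} with $W=6$, $R=e^{\tau/80}$ and $(p,N,\gamma)=(3,4,\frac1{10})$, noting that $|E(6)|\lesssim|P|\lesssim e^{-\tau/2}\jy$. It gives
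\begin{equation}\label{eq:small}
|\partial_y^j\nabla^i\xi|\lesssim e^{-\tau/30}\qquad\text{for }|y|\le2\tau\text{ and all }i,j .
\end{equation}
From now on the notation $O^*$ refers to $\epsilon=e^{-\tau}$.

A \emph{monomial} is a multiple of $\tau^je^{-\lambda\tau}H_nf_{k,l}$, where $j\ge0$ is an integer and $0<\lambda\in\frac16\mathbb Z$. We call $\lambda$ its \emph{rate} and $\lambda-n/2$ its \emph{weight}. The following facts are immediate.
\begin{itemize}
\item A product of two monomials is a finite sum of monomials. Their rate is the sum of the two rates, and their weights are at least the sum of the two weights.
\item The derivative $\partial_y$ raises the weight by $\frac12$. The operator $\nabla$ and multiplication by polynomials in $\omega$ preserve it. None of these changes the rate.
\item For $j\ge1$, the terms of $\partial_y^jQ$ have rate at least $\frac12$ and weight $\frac{j-1}{2}$.
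\item A free mode has weight $\frac{k(k+2)}6-1$. For $k=0,1,2,3,\dots$ this is $-1,-\frac12,\frac13,\frac32,\dots$.
\item On $\varphi(\tau)e^{-\lambda\tau}H_nf_{k,l}$, the operator $\partial_\tau+L$ acts by $\varphi\mapsto\varphi'+(\lambda_{n,k}-\lambda)\varphi$. This map is onto on polynomials, and its kernel gives exactly the free modes.
\end{itemize}

\begin{lemma}\label{lem:series}
There are unique finite sums $\xi_\lambda$ of monomials of rate $\lambda$ such that
\[
\xi=\sum_{\lambda<\Lambda}\xi_\lambda+O^*(e^{-\Lambda\tau})\qquad\text{for every }\Lambda>0 .
\]
The formal series $\sum\xi_\lambda$ solves \eqref{eq:xi}.
\end{lemma}
\begin{proof}
Suppose that $\xi=X+O^*(e^{-\Lambda\tau})$ for a finite sum $X$ of monomials. By \eqref{eq:small} this holds with $X=0$ and $\Lambda=\frac1{30}$. Put $\Lambda'=\Lambda+\frac1{30}$. On $|y|\le2\tau$ all the arguments of $\cN(\xi)$ and $\cN(X)$ are $O(e^{-\tau/30})$. Since $\cN$ vanishes to second order, $\cN(\xi)=\cN(X)+O^*(e^{-\Lambda'\tau})$. Taylor's formula gives $\cN(X)=Z+O^*(e^{-\Lambda'\tau})$ with a finite sum $Z$. Choose a finite sum $X'$ with $(\partial_\tau+L)X'=Z$. By Lemma \ref{lem:duh}(b), after adding free modes to $X'$ we have $\xi=X'+O^*(e^{-\Lambda'\tau})$.

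Induction gives expansions of every order. They are consistent and unique, because a nonzero sum of monomials of rate at most $\lambda$ is not $o(e^{-\lambda\tau})$. The identities $(\partial_\tau+L)X'=Z$ show that the series solves the equation.
\end{proof}

The lowest positive eigenvalues are $\frac13$ and $\frac12$, and $\cN$ is at least quadratic. Hence
\begin{equation}\label{eq:first}
\xi_{1/6}=0,\qquad\xi_{1/3}=e^{-\tau/3}g(\omega),\qquad\xi_{1/2}\in e^{-\tau/2}\operatorname{span}\{H_3,\ H_2\omega_l\},
\end{equation}
where $g$ is a spherical harmonic of degree two.

We call $Q$ \emph{$m$-reduced} if it has degree less than $m$, and every free mode with $k\le1$ and $n<m$ has coefficient zero in the series. We write $d_m$ for the coefficient of the free mode $e^{-\frac{m-2}2\tau}H_m$. Since all rates are positive, $Q=0$ is $2$-reduced and $d_2=0$.

\begin{lemma}\label{lem:bend}
If $Q$ is $m$-reduced, $m\ge2$, and $d_m=0$, then $Q+e^{-\frac{m-1}2\tau}H_ma_m$ is $(m+1)$-reduced for some $a_m\in\R^4$.
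\end{lemma}
\begin{proof}
Put $s=e^{-\frac{m-1}2\tau}$ and work on a bounded set, where the rescaled old frame tends to the identity in $C^1$. The point with new coordinates $(y,x)$ has old coordinates $(y+O(s),\ x+sH_ma_m+o(s))$. The gradient of the defining function $|x|^2-w$ tends to $(0,2x)$. So the new graph function is
\[
w-2\sqrt6\,sH_m\,a_m\cdot\omega+o(s).
\]
Thus the terms of rate less than $\frac{m-1}2$ are unchanged, and we can choose $a_m$ to cancel the free modes $sH_m\omega_l$. All other free modes with $k\le1$ and $n\le m$ have lower rate, and are absent by assumption.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $Q$ be $m$-reduced, $m\ge3$. Put $D=d_me^{-\frac{m-2}2\tau}H_m$, and define $\Xi$ by
\[
\sum_{\lambda<(m-1)/2}\xi_\lambda=\Xi+D\big(1+\tfrac29e^{-\tau/3}g\big).
\]
\begin{itemize}
\item[(a)] $\Xi$ solves \eqref{eq:xi} formally up to terms of rate at least $\frac{m-1}2$, and all its monomials have nonnegative weight.
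\item[(b)] The monomials of $\Xi$ of weight less than $\frac12$ have weight $0$ or $\frac13$, and contain no power of $\tau$.
\item[(c)] The flow has an expansion of order $m$ along $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:first}, the only term of $\cN$ that involves $D$ and has rate less than $\frac{m-1}2$ is the one bilinear in $D$ and $\xi_{1/3}$. By \eqref{eq:quad} and $\Delta_{\Sp^3}g=-8g$, it equals $\frac29De^{-\tau/3}g$. On the other hand,
\[
(\partial_\tau+L)D=0,\qquad(\partial_\tau+L)(De^{-\tau/3}g)=De^{-\tau/3}g .
\]
So $\Xi$ by itself solves the equation at all rates less than $\frac{m-1}2$. A free mode of negative weight and of such a rate has either $k\le1$ and $n<m$, or $(n,k)=(m,0)$. None of these occurs in $\Xi$. Now use induction on the rate. If the terms of $\Xi$ of rate less than $\lambda$ have nonnegative weight, so does the part of $\cN(\Xi)$ of rate $\lambda$. Hence so does the part of $\Xi$ of rate $\lambda$.

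(b) We compute with sums of nonnegative weight, modulo the ideal spanned by the monomials of weight at least $\frac12$ or rate at least $\frac{m-1}2$. Modulo this ideal, $Q_{yy}$, $Q_{yyy}$ and all $y$-derivatives of $\Xi$ vanish. The slope $q=Q_y$ behaves as a constant, since $(\partial_\tau+\frac12y\partial_y)q=Q_{yyy}$. So $6+\Xi$ solves \eqref{eq:E} with $P=(q,0,0)$ and $J_1=J_3=J_4=0$.

For a constant vector $q$, this choice of $F$ describes the motion of a product of the line $\R(1,q)$ with a hypersurface in its orthogonal complement $\{(-q\cdot x,x)\}$. Euclidean coordinates on that complement are $\Theta x$, where $\Theta=(I+qq^T)^{1/2}$. By rotation invariance, the substitution
\[
w(\omega)=|\Theta\omega|^{-2}\,\tilde w\big(\Theta\omega/|\Theta\omega|\big)
\]
turns the equation into the same equation with $q=0$. Expanded in powers of $q$, the substitution and its inverse are given by angular differential operators with polynomial coefficients. Since $q$ has positive rate and weight zero, these expansions terminate modulo our ideal, and we may apply them to $6+\Xi$.

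We get a sum $\tilde\Xi=\tilde w-6$ of nonnegative weight with $(\partial_\tau+L)\tilde\Xi\equiv\cN_0(\tilde\Xi)$. Suppose that its terms of rate less than $\lambda$ have weight at least $\frac13$. Then the right side has weight at least $\frac23$ at rate $\lambda$, and so vanishes modulo the ideal. Hence the terms of rate $\lambda$ are free modes with weight in $[0,\frac12)$, that is, with weight $\frac13$. By induction, $\tilde\Xi$ is a sum of such modes. Substituting back only multiplies by powers of $q$ and acts on $\omega$. This proves (b).

(c) The monomials of $\Xi$ have $n\le2\lambda<m$, so $\Xi$ has the form of the finite sum in \eqref{eq:exp}. By (b), each of its coefficients is $d_{n,k,l}e^{-n\tau/2}+O(e^{-(\frac n2+\frac13)\tau})$. Here $d_{0,k,l}=0$ because rates are positive, and $d_{1,k,l}=0$ by \eqref{eq:first}. This is \eqref{eq:coef}. Lemma \ref{lem:series} and \eqref{eq:small} give \eqref{eq:rem}.
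\end{proof}

Lemma \ref{lem:bend} with $m=2$ gives a $3$-reduced axis, and Lemma \ref{lem:weight}(c) then gives case (2). The two cases exclude each other, since the convergence in \eqref{eq:conv} is exponential only in the second. This proves Theorem \ref{thm:one}.

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}
By \eqref{eq:hyp} we are in the degenerate case. Compare \eqref{eq:hyp} with Lemma \ref{lem:series}. The functions $H_nf_{k,l}$ are linearly independent on $[-1,1]\times\Sp^3$, so their coefficients in the two expansions agree up to $o(e^{-\frac{m-2}2\tau})$. For $k\le1$ and $2\le n<m$ we have $\lambda_{n,k}\le\frac{m-2}2$ and $\lambda_{n,k}<\frac n2$, so \eqref{eq:coef} rules out these free modes. Hence $Q$ is $m$-reduced, and $d_m$ is the coefficient defined in Section \ref{sub:deg}. Part (D) now follows from Lemmas \ref{lem:bend} and \ref{lem:weight}(c).

\subsection{The approximate solution}
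For the other three parts we apply Proposition \ref{prop:ext} to
\[
W=6+\Xi+D .
\]
Put $Y=e^{\frac{m-2}{2m}\tau}\ge e^{\tau/6}$, so that $D=d_mY^{-m}H_m$. Put also $\kappa=\frac1{3m}$. We choose the radius as follows.
\begin{itemize}
\item In the cases covered by (B), let $R=Ye^{\nu\tau}$, with $0<\nu\le\frac1{30m}$ to be fixed.
\item In the remaining cases, let $\nu=0$ and $R=c_*Y$, where $|d_m|(2c_*)^m=3$.
\end{itemize}
The following estimates are for $|y|\le2R$. There $\varrho:=e^{-\tau/2}\jy\lesssim e^{-(\frac1m-\nu)\tau}$.

A monomial of nonnegative weight and rate $\lambda$ is $O(\tau^C\varrho^{2\lambda})$, and its $j$-th $y$-derivative is $O(\tau^Ce^{-j\tau/2})$. Hence $\Xi$, $Q_y$ and all their derivatives are $O(\varrho^{1/2})$, and $\varrho^{1/2}\lesssim e^{-\kappa\tau}$. Also $|\partial_y^jD|\lesssim Y^{-j}e^{m\nu\tau}$. For $W_s=6+\Xi+sD$, $0\le s\le1$, it follows that $2\le W_s\lesssim e^{m\nu\tau}\le e^{\tau/30}$, and that for $j\ge1$
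\[
W_s^{j/2}\big(|\partial_y^j\nabla^iW_s|+|\partial_y^{j+1}Q|\big)\lesssim e^{(\frac j{60}+\frac1{30}-\frac j6)\tau}\le e^{-\kappa\tau}.
\]
Therefore
\begin{equation}\label{eq:PJ}
|P(W_s)|+[\sqrt{W_s}]_K\lesssim e^{-\kappa\tau}\qquad\text{for every }K,
\end{equation}
which gives hypothesis (i).

Next, $E(6+\Xi)=(\partial_\tau+L)\Xi-\cN(\Xi)$. Replace $\cN$ by its Taylor polynomial of degree $2m$, at the cost of an error $O(\varrho^m)$. By Lemma \ref{lem:weight}(a), what remains is a finite sum of monomials of nonnegative weight and rate at least $\frac{m-1}2$. So
\[
|E(6+\Xi)|\lesssim\tau^C\varrho^{m-1}\lesssim e^{-\kappa\tau}\varrho^{m-2}\le e^{-\kappa\tau}Y^{-m}\jy^m .
\]
The function $D$ is independent of $\omega$ and solves $D_\tau+LD=0$. So \eqref{eq:lin} and \eqref{eq:PJ} give
\[
|E(W)-E(6+\Xi)|=|(1-c_2)D_{yy}-c_1D_y-c_0D|\lesssim e^{-\kappa\tau}Y^{-m}\jy^m .
\]
On bounded sets, Lemma \ref{lem:series} gives $|w-W|\lesssim e^{-\tau/3}Y^{-m}$.

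Now put $\gamma=\frac{m-2}{2m}+\nu$ and $N=(\frac{m-2}2+\kappa)/\gamma$. Then $R^{-N}$ is a constant multiple of $e^{-\kappa\tau}Y^{-m}$, and $2+2\gamma N=m+2\kappa$. For $\nu=0$ we have
\[
N=m+\frac{2m}{m-2}\,\kappa>m+2\kappa ,
\]
and the inequality $N>m+2\kappa$ persists for small $\nu>0$. Fix such a $\nu$ in the cases covered by (B), and in all cases fix $p\in(m+2\kappa,N)$. Hypotheses (ii) and (iii) hold, so Proposition \ref{prop:ext} applies.

\subsection{Proof of parts B and C}
For $|y|\le R/2$, Proposition \ref{prop:ext}(a) and \eqref{eq:PJ} give
\[
|v^2-6-D|+[v]_2\lesssim e^{-\kappa\tau}+R^{(p-N)/2}.
\]
The right side is exponentially small, which proves (B). If $m$ is even and $d_m>0$, then $W\ge\frac12d_me^{m\nu\tau}\to\infty$ at $|y|=R$. Proposition \ref{prop:ext}(c) gives (C).

\subsection{Proof of part A}
Suppose that $d_m$ has a value excluded by (A), so that $R=c_*Y$. Choose the sign in $y=\pm R$ so that $d_my^m<0$. At this point $W\to6-\delta$, where $\delta=3\cdot2^{-m}$. Take $t_j\to T$, let $X_j$ be the corresponding points of the axis, and consider the flows
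\[
M^j_s=(T-t_j)^{-1/2}\big(M_{t_j+s(T-t_j)}-X_j\big),\qquad0\le s<1 .
\]
By Proposition \ref{prop:ext}(b), $M^j_0$ converges to the cylinder of radius $\sqrt{6-\delta}$. By Lemma \ref{lem:neck}, for each $s<1-\delta/6$ the slices $M^j_s$ converge to the cylinder of radius $\sqrt{6-\delta-6s}$. This radius tends to zero as $s\uparrow1-\delta/6$. But the Type I condition bounds the curvature of all these slices by $C(\delta/6)^{-1/2}$. This contradiction proves (A), and completes the proof of Theorem \ref{thm:two}.

\section{Proof of Proposition \ref{prop:ext}}\label{sec:ext}
Fix $\gamma'>\gamma$, depending only on $p,N,\gamma$, such that $3\mu:=\frac p2-1-\gamma'N>0$. Note that $\gamma'<\frac12$. A small $\delta>0$ and the number $y_0$ will be fixed in Step 1. By (i),
\begin{equation}\label{eq:sublin}
\sqrt W\le3+o(1)|y|\qquad\text{as }\tau\to\infty .
\end{equation}
Since $e^{-\tau/2}R\to0$, the region $|y|\le2R$ shrinks to $(0,T)$ in the original variables. Hence $P\to0$ uniformly there, for any function at most $2W$.

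At first we know that the flow is a graph only on bounded sets, so we let the radius start from a constant. For each large integer $i$, use \eqref{eq:conv} to choose $\tau_i\ge i$ such that the following hold for $\tau\ge\tau_i$:
\begin{itemize}
\item $R\ge i$, and $w$ is defined for $|y|\le2i$, with $|w-W|+|J(w)|\le i^{-N}$ there;
\item this graph contains all of $\Sigma_\tau\cap\overline B_i$.
\end{itemize}
Put
\[
R_i(\tau)=\min\big\{R(\tau),\ i\,e^{\gamma'(\tau-\tau_i^2)_+}\big\},\qquad\tau\ge\tau_i .
\]
Then $i\le R_i\le R$ and $R_i'\le\gamma'R_i$. Also $R_i=i$ on $[\tau_i,\tau_i^2]$, and $R_i=R$ for large $\tau$. Let $\sigma_i\in[\tau_i^2,\infty]$ be the supremum of the times up to which $w$ extends to $|y|\le2R_i$, with graph contained in the flow, and
\begin{equation}\label{eq:boot}
|w/W-1|+|J(w)|\le\delta .
\end{equation}
The flow is smooth and properly embedded for $t<T$, and \eqref{eq:boot} keeps it transverse to the radial lines of the frame. So if $\sigma_i<\infty$, then \eqref{eq:boot} holds at time $\sigma_i$. By the implicit function theorem, equality is then attained at some point at that time. In Steps 1 and 2, $i$ is large and $\tau_i\le\tau\le\sigma_i$. No constant depends on $i$.

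\medskip\noindent\emph{Step 1: the barrier.} We show that
\begin{equation}\label{eq:C0}
|w-W|\lesssim R_i^{-N}\jy^p\qquad\text{for }|y|\le R_i .
\end{equation}
By \eqref{eq:boot}, the function $\phi=w-W$ solves $\cP\phi=-E(W)$, with $\cP$ as in \eqref{eq:lin}. On $y_0\le|y|\le2R_i$ define
\[
\psi_1=R_i^{-N}|y|^p,\qquad\psi_2=R_i^{-N}h^k,\qquad\text{where }h=(|y|-R_i)_+,\quad k=2N+6 .
\]
Both are independent of $\omega$. For $\delta$ small and $y_0$ large, depending only on $p,N,\gamma$,
\[
\cP\psi_1\ge\big(\tfrac p2-1-\gamma'N-C\delta-Cp^2/y_0\big)\psi_1\ge\mu\psi_1 .
\]
Since $c_2\le2$ and $|c_1|,|c_0|\le1$, we also have
\begin{align*}
\cP\psi_2&\ge R_i^{-N}h^{k-2}\Big[\big(\tfrac k2-\gamma'N-2\big)h^2+k\big((\tfrac12-\gamma')R_i-1\big)h-2k^2\Big]\\
&\ge R_i^{-N}h^{k-2}(h^2-2k^2)\ \ge\ -C\psi_1 .
\end{align*}
By (ii), $\psi=C_1\psi_1+\psi_2$ therefore satisfies $\cP\psi\ge|E(W)|$ if $C_1$ is large. At $\tau=\tau_i$ and at $|y|=y_0$ we have $|\phi|\le C_1\psi_1$, by the choice of $\tau_i$ and by (iii). At $|y|=2R_i$ we have $|\phi|\le W\le R_i^{N+6}=\psi_2$, by \eqref{eq:sublin}. The maximum principle, for which Lipschitz dependence on $\tau$ suffices, gives $|\phi|\le\psi$. Since $\psi_2=0$ for $|y|\le R_i$, this and (iii) prove \eqref{eq:C0}.

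\medskip\noindent\emph{Step 2: the graph contains all of $\Sigma_\tau\cap\overline B_{R_i}$.} The boundary of the graph lies outside $B_{3R_i/2}$. Inside that ball, the rest of $\Sigma_\tau$ is therefore a properly embedded rescaled flow without boundary. It misses $\overline B_{R_i}$ for $\tau\le\tau_i^2$. Along the rescaled flow, $(\partial_\tau-\Delta)|X|^2=|X|^2-8$. At a first contact with $\overline B_{R_i}$ we would get $R_i^2-8\le2\gamma'R_i^2$, which is false for large $i$.

\medskip\noindent\emph{Step 3: every point of the graph lies on a neck.} Consider a sequence of points $(y,\omega,\tau)$ with $\tau\to\infty$, $\tau_i^2\le\tau\le\sigma_i$ and $|y|\le2R_i(\tau)$. Along the sequence, $i$ is either fixed or tends to infinity. Let $(z,t)$ be the original variables, and put
\[
U=(T-t)W,\qquad\rho(t)=\sqrt{T-t}\,R_i,\qquad r^2=U(z,\omega,t),\qquad X=\Phi_t(z,0).
\]
We claim that
\begin{equation}\label{eq:claim}
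r^{-1}(M_{t^+}-X)\to\R\times\Sp^3\ \text{ smoothly, whenever }t\le t^+<T\text{ and }t^+-t=o(r^2).
\end{equation}

To see this, go back to the time $t'=t-\Lambda r^2$, where $\Lambda^{\frac12-\gamma'}=4$. The ratio $(T-t')/(T-t)=1+\Lambda W$ lies between $\Lambda$ and $CR^2$. The upper bound shows that the corresponding rescaled time satisfies $\tau'\ge(1-2\gamma)\tau-C$. Hence $\tau'\ge\tau_i$, $\tau'\to\infty$ and $R_i(\tau')\to\infty$. The function $\rho(t)(T-t)^{\gamma'-\frac12}$ is nonincreasing, so the lower bound gives
\[
|z|\le2\rho(t)\le\tfrac12\rho(t').
\]
Thus at time $t'$ our point lies well inside the region of Steps 1 and 2.

Along $\{z\}\times[t',t]$, hypotheses (i) and (ii) give $U_t=F+E(W)=-6+o(1)$. Therefore
\[
U(z,\omega,t')=(1+6\Lambda+o(1))\,r^2,
\]
and $r=o(\rho(t'))$ by \eqref{eq:sublin}. By (i) and \eqref{eq:C0}, at time $t'$ the ratio $u^2/r^2$ tends to $1+6\Lambda$ uniformly on every interval of length $O(r)$ about $z$. By \eqref{eq:boot}, its second derivatives at scale $r$ are bounded, so the convergence holds in $C^1$ at that scale.

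The rescaled frames $r^{-1}\big(\Phi_s(z+r\zeta,rx)-X\big)$, as maps of $(\zeta,x)$, tend smoothly to the identity for $s\in[t',t]$. For a bent frame this holds whenever $|s-t|\lesssim r^2$, because $\Phi$ is a polynomial in $(z,x,t)$ whose spatial differential at $(0,0,T)$ is the identity. For a rotating frame $\tau-\tau'$ is constant, so $S$ changes by $O(R^{-N})$, while $|z|\lesssim Rr$.

By Step 2, no other part of $M_{t'}$ comes within distance $\rho(t')/4$ of $X$. So $r^{-1}(M_{t'}-X)$ converges in $C^1$ to the cylinder of radius $\sqrt{1+6\Lambda}$. Lemma \ref{lem:neck} with $T_\infty=\Lambda$ now gives \eqref{eq:claim}.

The graph of $w$ lies in $M_t$, and its point over $(y,\omega)$ is within $2r$ of $X$. So \eqref{eq:claim} with $t^+=t$ shows that along the sequence
\begin{equation}\label{eq:improve}
w/W\to1,\qquad[\sqrt w]_K\to0\quad\text{for every }K .
\end{equation}

\medskip\noindent\emph{Step 4: proof of (a) and (b).} If $\sigma_i$ were finite for all large $i$, the points of equality in \eqref{eq:boot} would contradict \eqref{eq:improve}. Fix a large $i$ with $\sigma_i=\infty$. Since $R_i=R$ eventually, \eqref{eq:claim} gives (b), and \eqref{eq:C0} gives the first estimate in (a).

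For the second estimate, fix $(y,\omega)$ with $|y|\le R/2$, and let $\ell^2=W(y,\omega,\tau)$. Consider $\ell^{-2}\phi(y+\ell\zeta,\cdot)$ for $|\zeta|\le1$. By \eqref{eq:sublin} and \eqref{eq:C0}, this function is $O(R^{-N}\jy^p)$. By (i) and \eqref{eq:improve}, each of its derivatives is bounded. Interpolation between $C^0$ and $C^K$, with $K$ large, gives the estimate.

\medskip\noindent\emph{Step 5: proof of (c).} The function $\rho$ decreases strictly to zero. In the region $|z|\le\rho(t)$, the required properties of $u$ follow from \eqref{eq:improve}. For small $z\ne0$, define $t_z$ by $\rho(t_z)=|z|$, and put $r_z^2=U(z,\omega_0,t_z)$ for a fixed $\omega_0$. The assumption in (c) says that $T-t_z=o(r_z^2)$. So by \eqref{eq:claim},
\[
r_z^{-1}\big(M_t-\Phi_{t_z}(z,0)\big)\to\R\times\Sp^3\qquad\text{as }z\to0,\ \text{uniformly for }t_z\le t<T .
\]
Each segment $\{\Phi_t(z,s\omega):0\le s\le2r_z\}$ therefore meets $M_t$ exactly once, and transversally. This continues $u$ smoothly to $t_z\le t<T$, with $u/r_z\to1$ and $[u]_K\to0$ as $z\to0$. These bounds are uniform in $t$. Together with the equation, they extend $u$ smoothly and positively to $t=T$ for $z\ne0$. The mean curvature of the graph is $(3+O(|P|+|J|))/u$, which is positive near $(0,T)$.

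It remains to exclude other sheets. In a small fixed ball, and for $t$ near $T$, the complement of the graph in $M_t$ is a properly embedded flow without boundary. By Step 2, at a late time $t_0$ it misses the ball of radius $4\sqrt{T-t_0}$. By comparison with a shrinking sphere, it misses the ball of radius $\sqrt{8(T-t_0)}$ until time $T$. This proves (c). \qed

\appendix
\section{Derivation of Equation (\ref{eq:E})}\label{app:eq}
Write $U=u^2=(T-t)w$, so that $U_t=w_\tau+\frac12yw_y-w$. The graph is the image under $\Phi_t$ of the zero set of $f=|x|^2-U(z,x/|x|,t)$. Let $d$ denote the spatial differential, and put
\[
\mathsf g=d\Phi^Td\Phi,\qquad\Gamma=d\Phi^{-1}d^2\Phi,\qquad V=d\Phi^{-1}\partial_t\Phi,\qquad n^i=\mathsf g^{ij}f_j/|df|_{\mathsf g}.
\]
In the coordinates $(z,x)$, the level set form of MCF reads
\begin{equation}\label{eq:level}
-U_t=f_t=(\mathsf g^{ij}-n^in^j)(f_{ij}-\Gamma^k_{ij}f_k)+V^kf_k\qquad\text{on }\{f=0\}.
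\end{equation}
At $x=u\omega$ we have
\[
u^{-1}df=(-J_1,\ 2\omega-J_2),\quad f_{zz}=-J_3,\quad f_{zx}=-J_4,\quad f_{xx}=2I-J_5+\omega\otimes J_2+J_2\otimes\omega .
\]
For the identity frame, inserting these in \eqref{eq:level} gives \eqref{eq:F0}.

Consider a bent frame, where $\Pi$ may be any solution of $\Pi_t=\Pi_{zz}$, including a linear function of $z$. Then $P=(\Pi_z,u\Pi_{zz},u^2\Pi_{zzz})$, and
\[
d\Phi=\begin{pmatrix}1-u\Pi_{zz}\cdot\omega&-\Pi_z^T\\ \Pi_z&I\end{pmatrix},\qquad
u\,\partial_t\Phi=\big(-u^2\Pi_{zzz}\cdot\omega,\ u\Pi_{zz}\big).
\]
The entries of $u\,d^2\Phi$ are likewise linear in $P$ and polynomial in $\omega$. So the right side of \eqref{eq:level} is rational in $(\omega,P,J)$. We only divide by $\det d\Phi$ and by $\frac14u^{-2}|df|^2_{\mathsf g}$, and both equal $1$ at $P=J=0$.

Now let $J=0$ and compute to first order in $P$. The only entry of $\mathsf g$ that changes is $\mathsf g_{zz}$, so $(\mathsf g^{ij}-n^in^j)f_{ij}=6$. The term with $\Gamma$ contributes $-2x\cdot\Pi_{zz}$, and the term with $V$ contributes $2x\cdot\Pi_t$. They cancel, so $F(\omega,P,0)=-6+O(|P|^2)$.

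In a rotating frame, $\mathsf g=I$, $\Gamma=0$ and $uV=\sqrt w\,\Omega(y,\sqrt w\,\omega)$. Hence, for $P$ of any size,
\[
F(\omega,P,J)=F(\omega,0,J)-\sqrt w\,\Omega(y,\sqrt w\,\omega)\cdot(-J_1,\ 2\omega-J_2).
\]
Since $\Omega$ is antisymmetric, the last term is $-2\sqrt w\,y\,a\cdot\omega+O(|P||J|)$. This proves Lemma \ref{lem:eq}.

\section{Proof of Lemma \ref{lem:neck}}\label{app:neck}
We quote two results on smooth embedded flows with bounded area ratios. For a point $X$ and a hyperplane through it, let $Z_s(X)$ be the product of the $s$-ball about $X$ in the hyperplane with the normal interval $(-s,s)$.
\begin{itemize}
\item \emph{Pseudolocality} \cite[Theorem 1.5]{INS}. For each $\eta>0$ there are $\varepsilon,\vartheta>0$, depending also on the area bound, with the following property. Suppose that $X\in M_0$ and that $M_0\cap Z_1(X)$ is a graph over the ball with Lipschitz constant less than $\varepsilon$. Then for $0\le t<\vartheta^2$, as long as the flow exists, $M_t\cap Z_\vartheta(X)$ is a graph with Lipschitz constant less than $\eta$ and height at most $\eta\vartheta$.
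\item \emph{Interior estimates} \cite{EH}. For such a graphical flow, $|\nabla_M^kA|^2\le C_kt^{-k-1}$ in $Z_{\vartheta/2}(X)$ for every $k\ge0$.
\end{itemize}
Apply these near each point of $\R\times\Sp^3_r$, at a scale that is a small fixed multiple of $r$. Comparison with shrinking spheres shows that, on compact sets, $M^j_t$ lies within distance $\sqrt{8t}+o(1)$ of this cylinder. So there is $c>0$ such that these local graphs cover $M_t^j$ on any compact set, for $t\le\min\{cr^2,T_j\}$ and large $j$.

Suppose first that $T_\infty<cr^2$. A subsequence converges smoothly for $t>0$, up to and including the final time. The limit is a flow of graphs over the whole cylinder, with bounded gradient and height at most $\sqrt{8t}$. For $t\ge t_0>0$ its curvature and all derivatives of its curvature are bounded, so the maximum principle applies. It confines the limit between the two shrinking cylinders whose radii at time $t_0$ are $r\pm\sqrt{8t_0}$. Letting $t_0\to0$, we see that the limit is the shrinking cylinder of initial radius $r$. In particular the whole sequence converges.

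In general, divide $[0,T_j]$ into a fixed number of equal intervals, each shorter than $\frac12c(r^2-6T_\infty)$, and apply the case just proved to each in turn. \qed

\end{document}
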